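\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\DeclareMathOperator{\se}{se}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\leaf}{leaf}
\let\le\leqslant
\let\ge\geqslant
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep,topsep=2pt}

\title{Planar diagrams and dimension: the optimal factor is two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The standard example number $\se(P)$ of a poset $P$ is a lower bound on its dimension. Blake, Hodor, Micek, Seweryn, and Trotter proved that $\dim(P)\le 96\se(P)+672$ whenever $P$ has a planar diagram. We determine the best possible multiplicative constant. Every poset with a planar diagram satisfies $\dim(P)\le 2\se(P)+240$, and there are such posets of arbitrarily large dimension with $\dim(P)\ge 2\se(P)-8$. The upper bound comes with a polynomial-time algorithm that, given the diagram, embeds $P$ into $\mathbb R^d$ with $d\le 2\dim(P)+240$.
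\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All posets in this paper are finite. The \emph{dimension} $\dim(P)$ of a poset $P$ is the least positive $d$ for which $P$ embeds into $\mathbb R^d$ with the product order. A \emph{diagram} of $P$ is a drawing of its cover graph in which every cover relation is a curve going upwards.

In general, dimension is hard to compute~\cite{Y} and hard to approximate~\cite{CLN}. For posets given with a planar diagram, Blake, Hodor, Micek, Seweryn, and Trotter~\cite{PD2} showed how to find an embedding with $96\dim(P)+672$ coordinates in polynomial time. We lower the factor to two.

\begin{theorem}\label{thm:algo}
Given a poset $P$ and a planar diagram of $P$, one can compute in polynomial time an embedding of $P$ into $\mathbb R^d$ with $d\le 2\se(P)+240\le2\dim(P)+240$.
\end{theorem}

Here $\se(P)$ is defined as follows. For $n\ge2$, the \emph{standard example} $S_n$ consists of two antichains $a_1,\dots,a_n$ and $b_1,\dots,b_n$, with $a_i<b_j$ exactly when $i\ne j$. It has dimension $n$~\cite{DM}. The \emph{standard example number} $\se(P)$ is the largest $n$ such that $S_n$ is a subposet of $P$, and it is $1$ if there is no such $n$.

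Kelly~\cite{K} found arbitrarily large standard examples inside posets with planar diagrams. For four decades it was open whether the dimension of such posets is bounded by a function of $\se(P)$. Blake, Micek, and Trotter~\cite{BMT} proved $\dim(P)\le2\se(P)+2$ for posets with a planar cover graph and a unique minimal element. The problem was settled in~\cite{PD1}, with the bound $O(\se(P)^8)$ for all posets with planar cover graphs. For planar diagrams, the best published bound is $96\se(P)+672$, from~\cite{PD2}. We are not aware of an earlier lower bound with a factor larger than $1$. Our two main results determine the optimal bound up to an additive constant.

\begin{theorem}\label{thm:upper}
Every poset $P$ with a planar diagram satisfies $\dim(P)\le2\se(P)+240$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $n\ge2$ there is a poset $P$ with a planar diagram such that $\se(P)\le n+4$ and $\dim(P)\ge2n$.
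\end{theorem}

Thus, for $s\ge6$, the largest dimension of a poset with a planar diagram and $\se(P)\le s$ lies between $2s-8$ and $2s+240$. We do not determine the additive constant.

The proof also gives a bound in terms of the height $h$. Joret, Micek, and Wiechert~\cite{JMW} proved $\dim(P)\le192h+96$, and the factor was reduced to $48$ in~\cite{PD2}.

\begin{corollary}\label{cor:height}
Every poset of height $h$ with a planar diagram has dimension at most $4h+48$.
\end{corollary}

\section{Outline of the paper}

We start from three known ideas. The first is the unfolding of Streib and Trotter~\cite{ST}. The second is the description of incomparable pairs by monotone walks, with the division into left and right pairs, from~\cite{JMW}. The third comes from~\cite{PD1,PD2}: measure a pair by the length of a sequence of nested alternating cycles, and reuse a color once the nesting is too deep to be crossed without creating a large standard example. We do not use the theorems of these papers.

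The factor $96$ in~\cite{PD2} is the product of $24$ for repeated unfoldings, $2$ for left and right pairs, and $2$ for the period of the coloring. We pay for a single unfolding, and all other losses are additive.

In Section~\ref{sec:unfold} we unfold the poset once. This puts each part of the problem inside a polygon, whose boundary replaces a common lower bound. A bounded number of linear extensions takes care of all pairs with which the boundary interferes.

In Section~\ref{sec:nav} we define the \emph{level} of a left or right pair, and use a turning angle argument to locate a change of level in an alternating cycle. We also show that left and right pairs around a common point combine into one standard example.

In Section~\ref{sec:proof} we arrange the pairs along a tree and color them greedily, with one palette for both sides. Section~\ref{sec:lower} shows that the factor two paid for the unfolding is necessary.

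\section{Preliminaries}

\subsection{Dimension}
Let $\Inc(P)$ be the set of ordered incomparable pairs of $P$. A set $I\subseteq\Inc(P)$ is \emph{reversible} if some linear extension puts $b$ before $a$ for all $(a,b)\in I$. The dimension is the least positive number of reversible sets covering $\Inc(P)$.

An \emph{alternating cycle} is a cyclic sequence of $k\ge2$ incomparable pairs $(a_i,b_i)$ with $a_i\le b_{i+1}$ for all $i$. It is \emph{strict} if $a_i\le b_j$ only for $j=i+1$. A shortest alternating cycle in a set is strict, and a set is reversible if and only if it contains no alternating cycle~\cite{TM}. Hence, if $I$ is partitioned so that each alternating cycle in $I$ stays in one part, the parts can be colored with a common palette. The dimension of a disconnected poset is at most the maximum of $2$ and the dimensions of its components~\cite{Hi}.

\subsection{Walks and cups}
Diagrams are polygonal, and their elements have distinct heights. We write $y(x)$ for the height of a point $x$, and the \emph{$x$-line} is the horizontal line through $x$. Left and right always compare points of equal height.

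A \emph{walk} is an upward curve contained in the drawing. For points of the drawing, $x\le x'$ means that there is a walk from $x$ to $x'$. Put $U(x)=\{x':x\le x'\}$ and $D(x)=\{x':x'\le x\}$. Disjoint walks keep their left-to-right order. Where two walks meet, we may switch from one to the other. In particular, the pointwise leftmost and rightmost of two walks are walks.

Take two walks from a common point, the \emph{apex}, to a horizontal line. The points weakly between them form a \emph{cup}. The two walks are its \emph{sides}, and the height of the line is its \emph{height}. A walk can enter a cup only through a side.

\section{Reduction to a polygon: unfolding}\label{sec:unfold}

An \emph{instance} consists of the interior $\Delta$ of a simple polygon and a planar diagram of a poset $Q$ inside $\Delta$, together with some additional noncrossing edges. Each additional edge goes upwards through $\Delta$, from a point of $\partial\Delta$, called a \emph{root}, to an element of $Q$. The corners of $\Delta$ and the elements have distinct heights. Let $B$ be the set of points $x$ of the drawing with $x\ge o$ for some root $o$, and let
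\[I=\{(a,b)\in\Inc(Q):b\in B\}.\]

\begin{lemma}\label{lem:main}
If $\se(Q)\le s$, then $I$ can be covered by $s+120$ reversible sets.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}, assuming Lemma~\ref{lem:main}]
We may assume that $P$ is connected. Let $z_0$ be its lowest element and $Z_0=\{z_0\}$. For $j\ge1$, let $Z_j$ consist of the elements outside the earlier layers that are greater (for odd $j$) or smaller (for even $j$) than an element of $Z_{j-1}$. Odd layers are upsets, even layers are downsets, and comparable elements lie in equal or consecutive layers.

Let $I_j$ consist of the incomparable pairs $(a,b)$ with $b\in Z_j$ and $a\in Z_i$, where $i>j$, or $i=j$ is odd. For such a pair, every $b'\ge a$ lies in a layer of index at least $j$. So every alternating cycle in $\bigcup_jI_j$ stays in one $I_j$. For even $j$ there is no such cycle, because $Z_j$ is a downset.

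Let $j$ be odd. The downset $O=Z_0\cup\dots\cup Z_{j-1}$ induces a connected subgraph of the cover graph. From a large box around the diagram, remove a thin neighborhood of a spanning tree of $O$ and of the downward ray from $z_0$. This leaves a polygon $\Delta$ containing the diagram of $Q=P-O$. The edges from $O$ to $Q$, cut at $\partial\Delta$, complete an instance with $Z_j\subseteq B$. Hence $\se(P)+120$ reversible sets cover $\bigcup_jI_j$.

The remaining pairs have $a\in Z_i$ and $b\in Z_j$, where $j>i$, or $j=i$ is even. Those with $i=0$ share the element $a=z_0$ and contain no alternating cycle. Otherwise the same argument applies to the dual poset, drawn upside down. This takes another $\se(P)+120$ sets.
\end{proof}

From now until the end of Section~\ref{sec:proof} we fix an instance. For $x\in\Delta$, let $\leaf(x)$ be the maximal horizontal open segment in $\Delta$ through $x$.

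\begin{lemma}\label{lem:leaf}
The pairs $(a,b)\in\Inc(Q)$ with $U(a)\cap\leaf(b)=\emptyset$ can be covered by $9$ reversible sets.
\end{lemma}

\begin{proof}
Parametrize $\partial\Delta$ clockwise by $\mathbb R/\mathbb Z$, so that $0$ is not an end of the leaf of an element. A leaf cuts $\Delta$ in two, and its upper side borders the arc running clockwise from its left end to its right end. This arc shrinks as the leaf moves upwards. The leaves at the corners cut $\Delta$ into trapezoids whose adjacency graph is a tree. Lifting the arcs along this tree gives intervals $J(x)=[l(x),r(x)]\subseteq\mathbb R$ of length less than $1$. They depend only on $\leaf(x)$, and $x\le x'$ implies $J(x')\subseteq J(x)$.

The pairs with $l(b)<l(a)$ contain no alternating cycle, and neither do those with $r(b)>r(a)$. After using two sets, we may assume $J(b)\subseteq J(a)$. Let $z\ge a$ be an element. Leaves do not cross, so $J(z)$ and $J(b)$ are nested or disjoint. If $J(z)\subseteq J(b)$, a walk from $a$ to $z$ meets $\leaf(b)$. Therefore
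\begin{equation}\label{eq:J}
J(z)\supsetneq J(b)\quad\text{or}\quad J(z)\cap J(b)=\emptyset .
\end{equation}

In an alternating cycle, $J(b_i)$ and $J(b_{i+1})$ both lie in $J(a_i)$. If all $J(b_i)$ contain integers, then consecutive ones intersect, and by~\eqref{eq:J} they grow strictly around the cycle. So the pairs for which $J(b)$ contains an integer form a third reversible set.

For the other pairs, $J(b)\subseteq(n,n+1)$ for an integer $n$. Split them by the parity of $n$. Then $n$ is constant on each alternating cycle, so it suffices to cover the pairs with a given $n$, say $n=0$, by three sets.

Consider the pairs for which no element $z\ge a$ has $J(z)\subseteq(0,1)$ entirely to the right of $J(b)$. They are reversible, as $l(b_i)$ would decrease around a cycle. The same holds with left in place of right. Each remaining pair has elements $z^-,z^+\ge a$ with $J(z^-)<J(b)<J(z^+)$ inside $(0,1)$. We show that these pairs are reversible too.

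Let $J^*(a)$ be the convex hull of all $J(x)$ with $x\in U(a)$ and $J(x)\subseteq(0,1)$. Take walks from $a$ to $z^-$ and to $z^+$, from their last common point on. Extend them along $\leaf(z^-)$ to its right end and along $\leaf(z^+)$ to its left end. The resulting curve $\Gamma$ cuts off a part $F$ of $\Delta$ bordering the arc $A=[r(z^-),l(z^+)]$, and $b\in F$.

Let $a'\le b$. A walk from $a'$ to $b$ avoids $U(a)$ and both $\leaf(z^\pm)$, so $a'\in F$. We claim that $J^*(a')\subseteq J^*(a)$. Let $x\ge a'$ with $J(x)\subseteq(0,1)$. If a walk from $a'$ to $x$ meets $\Gamma$, then $x\in U(a)$ or $J(x)\subseteq J(z^\pm)$. Otherwise $x\in F$, and either $\leaf(x)$ meets $U(a)$, or both its ends lie on $A$. In every case $J(x)\subseteq J^*(a)$.

If $a'$ is lower than $a$, the inclusion is strict. Indeed, then $\leaf(a')$ avoids $\Gamma$, so both its ends lie on $A$. Since $J(a')$ contains $J(b)$ and is shorter than $1$, we get $l(a')\ge r(z^-)$ or $r(a')\le l(z^+)$. So $J^*(a')\subseteq J(a')$ does not contain both $J(z^-)$ and $J(z^+)$.

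Thus $J^*(a_i)$ grows around a strict alternating cycle, and it grows strictly after the lowest $a_i$. This is impossible. We have used $3+2\cdot3$ sets.
\end{proof}

Apply the lemma also upside down. After using $18$ sets, each remaining pair $(a,b)\in I$ has a walk from $a$ to $\leaf(b)$ and a walk from $\leaf(a)$ to $b$. These walks are disjoint. The pair is a \emph{left pair} if the first walk is left of the second, and a \emph{right pair} otherwise.

\section{Navigating in a planar diagram}\label{sec:nav}

Definitions and statements given for left pairs are also used in their mirror forms.

\subsection{Corridors, twists, and anchors}
Let $p=(a,b)$ be a left pair. An \emph{arm} of $p$ is a walk from $a$ to $\leaf(b)$. A \emph{corridor} of $p$ is the closed region between an arm and a walk from $\leaf(a)$ to $b$. Its boundary lies in $\Delta$, hence so does the corridor. A walk is \emph{free} if it avoids $B$, and a corridor is \emph{free} if its arm is free.

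\begin{obs}\label{obs:basic}
Let $p=(a,b)$ be a left pair.
\begin{enumerate}
\item Between the $a$-line and the $b$-line, $U(a)$ lies left of every walk from the $a$-line to $b$, and $D(b)$ lies right of every walk from $a$ to the $b$-line.
\item If $V\subseteq\Delta$ is a cup and $x\in B\cap V$, then $x\ge x'$ for some $x'\in B$ on a side of $V$. In particular, $B\cap V=\emptyset$ if both sides are free.
\item A point of $B$ in a free corridor of $p$ lies right of every free arm of $p$.
\item If an element $x\in B$ lies in a corridor of $p$ and $a\not\le x$, then $(a,x)$ is a left pair. An initial part of the arm of the corridor is an arm of $(a,x)$.
\end{enumerate}
\end{obs}

\begin{proof}
Item (i) holds because $U(a)\cap D(b)=\emptyset$. For (ii), follow a walk from a root to $x$; no root lies in $V$. For (iii), apply (ii) to the cup formed by two free arms. For (iv), a walk from a root to $x$ enters the corridor through its bottom or its right side. Either way, the corridor contains a walk from $\leaf(a)$ to $x$.
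\end{proof}

The \emph{twist} $T(p)$ is the set of points of the plane that have a point of $D(b)$ weakly to their left and a point of $U(a)$ weakly to their right. For a left pair $q$, write $q\sqsubset p$ if both elements of $q$ lie in $T(p)$.

\begin{lemma}\label{lem:twist}
Let $E$ be a corridor of a left pair $p=(a,b)$, and let $T=T(p)$.
\begin{enumerate}
\item $T$ avoids the $b$-line and the two walks bounding $E$. Each point of $T$ lies in a cup with apex $a$ contained in $E$.
\item Every walk from $T$ to the $b$-line meets $D(b)$.
\item $B\cap T\subseteq U(a)$. Both $U(a)\cap T$ and $B\cap T$ are closed upwards.
\item If $q\sqsubset p$, then $q$ has a corridor inside $T$. In particular, $T(q)\subseteq T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from Observation~\ref{obs:basic}(i). For the cup, use the arm of $E$ and a walk from $a$ that is weakly right of both the arm and the given point. A point of $T$ lies between two walks ending in $b$, which gives (ii). A walk in $U(a)$ cannot meet these two walks. With Observation~\ref{obs:basic}(ii), this gives (iii).

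For (iv), let $q=(a',b')$. Take a walk $\lambda$ to $b$ starting weakly left of $a'$, and a walk $\rho$ from $a$ ending weakly right of $b'$. Then $\lambda$ passes left of $b'$. Otherwise an arm of $q$ meets $\lambda$, and switching to $\lambda$ contradicts Observation~\ref{obs:basic}(i) for $q$. Likewise, $\rho$ passes right of $a'$. The region between $\lambda$ and $\rho$ lies in $T$. Reroute the two walks of any corridor of $q$ along $\lambda$ and $\rho$ to keep them in this region.
\end{proof}

An \emph{anchor} of a left pair $p=(a,b)$ is a left pair $r=(c,e)$ such that $r$ has a free arm, $p\sqsubset r$, and $a\le e$. Then also $c\le b$. A walk from $a$ to $e$ and a walk from $c$ to $b$ bound a corridor of $p$ inside $T(r)$. This corridor is free, since a point of $B$ on its arm would give $c\le e$.

A \emph{hook} of $p$ is an element $x\in B$ with $x\ge a$ that lies in a free corridor of $p$. By Observation~\ref{obs:basic}, a hook lies in every free corridor of $p$. Hence it lies in $T(r)$ for every anchor $r$ of $p$. A left or right pair is \emph{good} if it has a hook and an anchor.

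\begin{lemma}\label{lem:absorb}
Let $(c,e)$ be an anchor of $(a,b)$, and let $V$ be any cup of height at least $y(e)$. If $b\in V$, then $a\in V$.
\end{lemma}

\begin{proof}
Let $\rho$ be a walk from $c$ to $b$. Let $u$ be its last point on a side of $V$, or $u=c$ if there is none. From $u$ on, $\rho$ lies in $V$. There is a walk $\alpha$ in $V$ from $u$ to the $e$-line: follow a side of $V$, preceded, if $u=c$, by an arm of $(c,e)$ until it meets a side.

The walk along $\rho$ to $u$ and then along $\alpha$ passes left of $a\in D(e)$, while $\rho$ passes right of $a$. So $u$ is lower than $a$, and $a$ lies between two points of $V$.
\end{proof}

\subsection{Strict alternating cycles}

\begin{lemma}\label{lem:cycle}
Let $p_i=(a_i,b_i)$, $1\le i\le k$, be a strict alternating cycle of left and right pairs. Choose a corridor $E_i$ of each $p_i$, and suppose that no chosen corridor of a left pair meets one of a right pair. Then for some $i$, the pairs $p_i$ and $p_{i+1}$ are both left or both right, and the following hold.
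\begin{enumerate}
\item $p_{i+1}$ has a free arm.
\item If all chosen corridors are free, then $b_{i+1}$ is a hook of $p_i$.
\item If, in addition, $p_{i+1}$ has a hook, then $(a_i,b_{i+2})$ is an anchor of $p_{i+1}$, and every anchor of $p_i$ is an anchor of $(a_i,b_{i+2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_i$ be a walk from $a_i$ to $b_{i+1}$. By strictness, $W_j$ avoids $U(a_i)\cup D(b_{i+1})$ for $j\ne i$. Let $\alpha_i$ be the arm of $E_i$ and $\beta_i$ its other bounding walk. Let $\Lambda$ be the union of the chosen corridors of left pairs. We trace a curve, starting with a crossing at $b_1$. The rules are stated for left pairs and mirrored for right pairs.

\emph{Crossing.} Move left along the top of $E_i$ until reaching some $W_j$ or the end of $\alpha_i$. If we reach $W_j$, climb it to $b_{j+1}$ and start a crossing there. Otherwise start a descent along $\alpha=\alpha_i$.

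\emph{Descent.} We stand at the top of an arm $\alpha$ of $p_i$, which is made of pieces of chosen arms. Let $E$ be the corridor between $\alpha$ and $\beta_i$. We maintain that $E\subseteq\Lambda$ and that $W_i$ avoids the top of $E$. Let $v$ be the last common point of $W_i$ and $\alpha$.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item If $W_i$ continues from $v$ to the left of $\alpha$, go down to $v$, climb $W_i$, and start a crossing at $b_{i+1}$.
\end{enumerate}
Otherwise $b_{i+1}\in E$, so $p_{i+1}$ is a left pair. Let $V$ be the cup with apex $v$ and height $y(b_{i+1})$ formed by $\alpha$ and $W_i$.
\begin{enumerate}[label=\textup{(D\arabic*)},start=2]
\item If $a_{i+1}\in V$, stop.
\item If $a_{i+1}\notin V$, go down $\alpha$ to the $b_{i+1}$-line. If $\alpha_{i+1}$ meets $\alpha$, start a descent along the arm of $p_{i+1}$ that follows $\alpha_{i+1}$ to the first meeting point and then follows $\alpha$. If not, then $\alpha_{i+1}$ avoids $V$, so it ends to our left, and we continue with a crossing of $E_{i+1}$.
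\end{enumerate}
In (D3), $W_{i+1}$ avoids $V$, and the new corridor lies in $E\cup E_{i+1}$. So the invariants are kept. The rules also ensure the following.
\begin{equation}\label{eq:top}
\parbox{0.86\textwidth}{If some $W_j$ meets the top of $E$ at a point other than $b_i$, then the preceding descent was for $p_{i-1}$ and used (D3), and this point lies in its cup $V^-$.}
\end{equation}

Suppose that we never stop. The curve lies in finitely many segments, so it returns to a point already visited. The first return closes a simple polygon. Assign to each directed segment its counterclockwise angle from the upward direction. Take this angle in $(-\pi/2,\pi/2)$ on climbs, equal to $\pi/2$ on leftward moves, and in $(\pi/2,3\pi/2)$ on descents for left pairs. Use the negatives of the last two ranges for right pairs.

Crossings and descents for left pairs never meet those for right pairs. A descent meets the walks $W_j$ at most in its last point. So, even at the closing corner, a climb is never followed by a descent, and a descent is followed by a climb only at the point $v$ of (D1), where the angle changes by less than $\pi$ in absolute value. At all other corners the change is clearly less than $\pi$ in absolute value as well. Hence the changes are the turning angles, and they sum to $0$. But the turning angles of a simple closed polygon sum to $\pm2\pi$~\cite{Ho}.

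So we stop in (D2), say for a left pair $p_i$. The walk $W_{i+1}$ starts in $V$ and avoids its sides. It has no point of $B$ in $V$, because $a_i\not\le b_{i+2}$. So it reaches the top of $V$, and its part in $V$ is a free arm of $p_{i+1}$. This gives (i). If all chosen corridors are free, then so is $E$, which gives (ii).

For (iii), let $x$ be a hook of $p_{i+1}$. We first show that $b_{i+2}\in E$. Otherwise $W_{i+1}$ meets the top of $E$ at a point other than $b_i$, so $k\ge3$. By~\eqref{eq:top} and strictness, $W_{i+1}$ runs inside $V^-$ up to that point. Since $a_{i-1}\not\le b_{i+1}$, we have $b_{i+1}\notin V^-$. So the right side $W_{i-1}$ of $V^-$ crosses the $b_{i+1}$-line between $W_{i+1}$ and $b_{i+1}$, that is, inside $V$. As $a_i\not\le b_i$, the walk $W_{i-1}$ is free up to this line.

The hook $x$ is lower than $b_{i+1}$. It is right of $W_{i+1}$ by Observation~\ref{obs:basic}(iii), and left of $W_{i-1}$ because $a_{i+1}\not\le b_i$. So $x$ lies in $V^-$ cut at the $b_{i+1}$-line, a cup with two free sides. This is a contradiction.

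Thus $b_{i+2}\in E$, and $(a_i,b_{i+2})$ is a left pair with a free arm. The walks $W_{i+1}$ and $W_i$ show that it is an anchor of $p_{i+1}$. Finally, let $(c,e)$ be an anchor of $p_i$. The element $b_{i+2}$ is right of a walk from $a_i$ to $e$ by Observation~\ref{obs:basic}(iii). It is weakly left of a walk from $c$ to $b_i$, since $W_{i+1}$ starts left of that walk and cannot cross it. So $b_{i+2}\in T(c,e)$, and $(c,e)$ is an anchor of $(a_i,b_{i+2})$.
\end{proof}

\begin{corollary}\label{cor:bad}
The left and right pairs that are not good can be covered by $6$ reversible sets.
\end{corollary}

\begin{proof}
On each side, take the pairs with no free arm, those with a free arm but no hook, and those with a hook but no anchor. Apply the three items of Lemma~\ref{lem:cycle}, respectively.
\end{proof}

\subsection{Nests}
A \emph{left nest} is a sequence of left pairs $q_j=(a_j,b_j)$, $1\le j\le m$, with anchors $r_j=(c_j,e_j)$, such that $r_{j+1}=q_j$ or $r_{j+1}\sqsubset q_j$ for all $j<m$. The \emph{level} of a left pair with an anchor is the greatest length of a nest ending in it. The level depends only on the set of anchors of the pair.

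For a given nest we use the following notation. Let $T_j=T(q_j)$, and let $T_j$ be the whole plane for $j\le0$. Let $B_j$ be the set of elements in $B\cap T_j$. Fix a walk $\lambda_j$ from $a_j$ to $e_j$; it is free up to the $b_j$-line. For $j<m$, fix a walk $\rho_j$ from $a_j$ to $b_{j+1}$ weakly right of $\lambda_j$. Let $V_j$ be the cup of height $y(b_{j+1})$ formed by $\lambda_j$ and $\rho_j$. By Observation~\ref{obs:basic}(i),
\[T_{j+1}\subseteq V_j\subseteq T(r_j)\subseteq T_{j-1}.\]
The twists $T_j$ decrease. The pair $q_j$ has a corridor in $T_{j-1}$ with its arm on $\lambda_j$, and $r_j$ has a corridor in $T_{j-2}$.

\begin{lemma}\label{lem:nest}
In a left nest the following hold, where $j<m$ in \textup{(N3)} and \textup{(N4)}.
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item A walk that starts outside $T_{j-1}$ and visits $T_j$ does not reach the $b_j$-line.
\item If $u\in T_j$ and $u\not\le b_j$, then $U(u)\subseteq T_{j-1}$.
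\item Let $u\notin T_{j-2}$ and $U(u)\cap T_{j+1}\ne\emptyset$. Then some walk from $u$ to $b_{j+1}$ is weakly right of $\rho_j$ at all common heights. Consequently, there is no left pair $(u,b)$ with $b\in T_{j+1}$.
\item Every walk that starts in $T_{j+1}$ and leaves $T_{j-2}$ meets $\lambda_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (N1), the walk enters a cup with apex $a_j$ inside $T_{j-1}$. So it visits $U(a_j)\cap T_j$ and stays there. In (N2), $U(u)$ is confined between two walks ending in $b_j$, within a corridor of $q_j$.

For (N3), take a cup inside $T_{j-2}$ formed by an arm of $r_j$ and a walk from $c_j$ to $b_j$. It contains $V_j$. Once a walk from $u$ has entered this cup, it lies in $U(c_j)$ and avoids $\lambda_j$. So it enters $V_j$ by meeting $\rho_j$ from the right, and we switch to $\rho_j$ there. For a left pair $(u,b)$ with $b\in T_{j+1}$, the resulting walk contradicts Observation~\ref{obs:basic}(i).

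For (N4), we may assume $j\ge3$. Since $e_j\in B_{j-2}$, there is a walk $\sigma$ from $a_{j-2}$ to $e_j$, and we take it weakly right of $\lambda_j$. The region between $\lambda_j$ and $\sigma$ contains $V_j$ and lies in $T_{j-2}$. Let $w$ be the first point of $B$ on $\sigma$. Observation~\ref{obs:basic}(ii), applied to the cup formed by $\lambda_{j-2}$ and $\sigma$, gives $w\le b_j$ and $w\le b_{j+1}$.

A walk from $T_{j+1}$ that leaves $T_{j-2}$ and avoids $\lambda_j$ must first meet $\sigma$, say at $z$. If $z\in B$, the walk stays in $T_{j-2}$ by Lemma~\ref{lem:twist}(iii). Otherwise $z<w\le b_{j+1}$, so the walk has left $V_j$ through $\rho_j$. Then $a_j\le z\le b_j$. Both cases are impossible.
\end{proof}

In the next two lemmas, $q_1,\dots,q_m$ is a left nest and $q'_1,\dots,q'_{m'}$ is a right nest, with primed notation.

\begin{lemma}\label{lem:se}
Let $x$ and $z\in B$ be points of $T_m\cap T'_{m'}$. Suppose that a walk $Z$ from $x$ reaches the $b_u$-line and the $b'_{u'}$-line. Then
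\[(m-u-2)+(m'-u'-2)\le\se(Q).\]
The same holds with only one nest and one summand.
\end{lemma}

\begin{proof}
Consider the pairs $q_j$ with $u+2\le j<m$ and the pairs $q'_k$ with $u'+2\le k<m'$. We show that the first element of each is below the second element of every other. No first element lies in $B$, so they then form a standard example, if there are at least two of them.

By (N4), $Z$ meets each of these $\lambda_j$, so there is a walk from $a_j$ to the $b_u$-line. For $u\le i<j$, both $a_j$ and $b_j$ lie in $T_i$. Hence $a_j\le b_i$ and $a_i\le b_j$ by Lemma~\ref{lem:twist}. The right nest is symmetric.

By symmetry, it remains to prove $a_j\le b'_k$. Suppose not. Then $\lambda_j$ avoids the left side $\rho'_{k-1}$ of $V'_{k-1}$, which ends in $b'_k$. Both $x$ and $z$ lie in $V_j\cap V'_{k-1}$.

If $\lambda_j$ is left of $\rho'_{k-1}$, then the point of $\rho'_{k-1}$ on the $z$-line lies in $V_j$. It also lies in $B$, by Observation~\ref{obs:basic}(ii) for $z\in V'_{k-1}$. So it belongs to $U(a_j)$, a contradiction.

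Otherwise $\lambda_j$ crosses the $x$-line between $\rho'_{k-1}$ and $x\in T'_k$. So it crosses this line between two walks ending in $b'_k$. Following $\lambda_j$ and then $Z$, we reach the $b'_k$-line and hence meet one of them. This is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:overlap}
If $m,m'\ge8$ and $T_m\cap T'_{m'}\ne\emptyset$, then $B_{m-7}\cap B'_{m'-7}\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $x\in T_m\cap T'_{m'}$. By symmetry, assume $y(b_{m-5})\ge y(b'_{m'-5})$, and put $j=m-6$. Take a corridor of $q'_{m'}$ inside $T'_{m'-1}$. It contains $x\in V_j$. If it lies in $V_j$, then $b'_{m'}$ is the required element.

Otherwise it meets a side of $V_j$, and (N1) gives $a_j\in T'_{m'-2}$. The walk $\rho_j$ leaves $T'_{m'-5}$, so by (N4) it meets $\lambda'_{m'-3}$. Switching there gives a walk from $a_j$ to $e'_{m'-3}$. Both $\rho_j$ and $\lambda'_{m'-3}$ pass weakly right of $x\in T_j$, so this walk visits $U(a_j)\cap T_j$ and stays there. Thus $e'_{m'-3}\in B_j\cap B'_{m'-5}$.
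\end{proof}

One element of a pair may lie much deeper in a nest than the level of the pair suggests. The next lemma controls this situation.

\begin{lemma}\label{lem:replace}
Let $p=(a,b)$ be a good left pair of level $i$, and let $q_1,\dots,q_{i+15}$ be any left nest.
\begin{enumerate}
\item If $a\in T_k$ and $i+4\le k\le i+15$, then $a\le b_k$.
\item If $b\in T_{i+15}$ and $i+12\le k\le i+15$, then $(a,b_k)$ is a good left pair of level $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a hook of $p$.

(i) Let $(c,e)$ be an anchor of $p$. If $a\not\le b_k$, then $x,e\in T_{i+3}$ by (N2). Since $c\le x$, (N3) gives $c\in T_i$. So $(c,e)\sqsubset q_i$, and the level of $p$ exceeds $i$, a contradiction.

(ii) We have $a\notin T_{i+4}$. Otherwise, by (i), $q_{i+4}$ is an anchor of $p$, and the level of $p$ exceeds $i$. Now (N3) gives
\begin{equation}\label{eq:miss}
U(a)\cap T_{i+7}=\emptyset .
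\end{equation}
Both $b$ and $b_k$ lie in $B_{i+11}$ and are higher than $x$. Let $z,z'$ be these two elements, in either order. Suppose that $(a,z)$ is a left pair with hook $x$ and anchor $r=(c,e)$. We show that the same holds for $(a,z')$. It then follows that $p$ and $(a,b_k)$ have the same anchors, and hence the same level.

First suppose that $c\in T_j$, where $j=i+8$. A free arm of $r$ starts right of $\lambda_j$ and passes left of $x$. If $x$ were weakly left of $\lambda_j$, these two walks would meet. They would then form a cup with free sides, containing $x$, inside a corridor of $r$. So $x$ is right of $\lambda_j$. By Observation~\ref{obs:basic}(i) for $(a,z)$, it is also left of a walk from $a_j$ to $z$. Hence $x$ lies in the corridor of $q_j$ inside $T_{j-1}$, contrary to~\eqref{eq:miss}.

So $c\notin T_{i+8}$. Since $c\le z$, (N3) gives a walk $\rho$ from $c$ to $b_{i+11}$ passing weakly right of $z$ and $z'$. This walk visits $U(c)\cap T(r)$, so $e$ is higher than $b_{i+11}$.

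Let $\lambda$ be a walk from $a$ to $e$. It passes left of $z$. By~\eqref{eq:miss}, it avoids a corridor of $q_{i+11}$, which contains $z$ and $z'$. So it also passes left of $z'$, and $z'\in T(r)$. Thus $c\le z'$, while $a\not\le z'$ by~\eqref{eq:miss}. The walk $\lambda$ and a walk from $c$ to $z'$ show that $(a,z')$ is a left pair with anchor $r$. They bound a free corridor containing $x$.
\end{proof}

\section{The proof}\label{sec:proof}

We now prove Lemma~\ref{lem:main}. We have used $18+6$ reversible sets, so it suffices to color the good pairs with $s+96$ colors, leaving no monochromatic alternating cycle.

\subsection{A tree of territories}
For a real $t$, let $G_t$ be the subgraph of the cover graph induced by the elements $x\in B$ such that all of $U(x)$ is lower than $t$. A \emph{node} is the vertex set of a component of some $G_t$, or the set of all elements of $B$. Nodes are closed upwards, and any two are nested or disjoint. So they form a tree under inclusion.

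For a node $C$, let $d_L(C)$ be the greatest length $m$ of a left nest with $C\subseteq T_m$, or $0$ if there is none. Define $d_R(C)$ using right nests, and put $d=d_L+d_R$. These functions vanish on the largest node and do not decrease when we pass to smaller nodes.

\begin{lemma}\label{lem:nodes}
Let $q_1,\dots,q_m$ be a left nest and $5\le j\le m$.
\begin{enumerate}
\item $B_j$ is contained in a node $C$ with $d_L(C)\ge j-4$.
\item A node $C_0$ that meets $B_j$ and has $d_L(C_0)<j-4$ contains an element at least as high as $b_{j-2}$.
\end{enumerate}
Moreover, $d_L$ grows by at most $5$ from a node to its child.
\end{lemma}

\begin{proof}
Let $w$ be the first point of $B$ on $\rho_{j-1}$, and let $t=y(b_{j-2})$. The point $w$ is an element, and $B_j\subseteq U(w)$ by Observation~\ref{obs:basic}(ii) for $V_{j-1}$. Since $w\in B_{j-2}$, it is a vertex of $G_t$. Its component $C$ contains $B_j$. In the drawing, this component is lower than $t$ and avoids the sides of $V_{j-3}$, which reach height $t$. So $C\subseteq V_{j-3}\subseteq T_{j-4}$, proving (i).

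In (ii), $C_0$ properly contains $C$. So it has an element outside $G_t$, and it is closed upwards.

Finally, suppose that a node lies in $T_m$, with $m\ge6$. The node given by (i) for $j=m-1$ contains it properly, because $b_m\in B_{m-1}\setminus T_m$.
\end{proof}

Let $p=(a,b)$ be a good pair of side $\sigma\in\{L,R\}$ and level $i$. Its \emph{territory} is the largest node $C$ that contains $b$ and has $d_\sigma(C)\ge i-12$. If $i\le12$, this is the largest node. In all cases, by Lemma~\ref{lem:nodes}(i), the territory exists and
\begin{equation}\label{eq:terr}
B_{i-8}\subseteq C\quad\text{for every nest of length $i$ ending in $p$.}
\end{equation}
In particular, $C$ contains all hooks of $p$, and the second element of the anchor of $p$ in such a nest.

\begin{lemma}\label{lem:confined}
Let $(a,b)$ be a good pair with territory $C$. Let $C_0\supseteq C$ be a node with $d(C)-d(C_0)\ge s+15$, and suppose that $m_0=d_\sigma(C_0)\ge10$ for some side $\sigma$. Then $b$ and all elements of $B\cap U(a)$ lie in a common node $N$ with $d_\sigma(N)\ge m_0-9$.
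\end{lemma}

\begin{proof}
The pair has an anchor $(c,e)$ with $e\in C$. Consider a nest of either side and of length $m\ge2$ with $C\subseteq T_m$. Its cup $V_{m-1}$ contains $b$ and is higher than $e$. So Lemma~\ref{lem:absorb} gives $a\in T_{m-2}$.

Apply this to a nest witnessing $d_\sigma(C_0)=m_0$. If $U(a)\subseteq T_{m_0-5}$, we are done by Lemma~\ref{lem:nodes}(i). Otherwise a walk from $a$ meets $\lambda_{m_0-3}$, by (N4). So some walk $Z$ from $a$ ends higher than all of $C_0$.

For each side $\tau$, let $m=d_\tau(C)$ and $n=d_\tau(C_0)$. If $m-n\ge8$, take a nest witnessing $d_\tau(C)=m$. By Lemma~\ref{lem:nodes}(ii) with $j=n+5$, the walk $Z$ reaches its $b_{n+3}$-line. Also $a,b\in T_{m-2}$. Apply Lemma~\ref{lem:se} to these one or two nests, shortened to length $m-2$, with $x=a$, $z=b$, and $u=n+3$. Each contributes $m-n-7$. Hence $\se(Q)\ge d(C)-d(C_0)-14>s$, a contradiction.
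\end{proof}

\subsection{The coloring}
A \emph{label} is a triple $(C,\sigma,i)$, where $i\ge1$ and $C$ is a maximal node with $d_\sigma(C)\ge i-12$. It is \emph{located} at $C$. The territory, side, and level of a good pair form its label. The labels located at nodes containing a given node $C$ correspond bijectively to the pairs $(\sigma,i)$ with $1\le i\le d_\sigma(C)+12$.

Such a label is \emph{spent at $C$} if there is a node $C_0\supseteq C$ with
\[d_\sigma(C_0)\ge i+24\quad\text{and}\quad d(C)-d(C_0)\ge s+15.\]
A label located at $C$ is not spent at $C$.

At most $s+96$ of these labels are not spent at $C$. This is clear if $d(C)<s+15$. Otherwise take the smallest node $C_0\supseteq C$ with $d(C)-d(C_0)\ge s+15$. By Lemma~\ref{lem:nodes}, this difference is at most $s+24$. An unspent label has $d_\sigma(C_0)-24<i\le d_\sigma(C)+12$, so there are at most $s+24+2\cdot36$ of them.

We can therefore color the labels with $s+96$ colors, from larger nodes to smaller ones, so that at every node the unspent labels have distinct colors. Give each good pair the color of its label. Two pairs with the same color and the same territory then have the same label.

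\subsection{Monochromatic cycles}
Suppose that there is a monochromatic alternating cycle of good pairs, and take a shortest one. It is strict. Call a pair of the cycle \emph{outer} if its territory is maximal among the territories in the cycle, and \emph{inner} otherwise.

\smallskip
\emph{There are no inner pairs.}
Let $q$ be an inner pair. Its territory is properly contained in the territory $C$ of an outer pair, with label $(C,\sigma,i)$. The colors agree, so this label is spent at the territory of $q$. By Lemma~\ref{lem:confined}, the second elements of $q$ and of the next pair lie in a common node with $d_\sigma\ge i+15$. Let $N\subseteq C$ be the maximal such node.

The territory of the next pair meets $C$, so it is contained in $C$. If that pair is inner, it gives the same node $N$. If it is outer, it has the label $(C,\sigma,i)$.

Now take a maximal run of inner pairs. Let $p'=(a',b')$ and $p=(a,b)$ be the outer pairs before and after it; possibly $p=p'$. By the above, $p$ has a label $(C,\sigma,i)$, and a node $N$ with $d_\sigma(N)\ge i+15$ contains both $b$ and an element of $U(a')$. Say $\sigma=L$, and take a left nest with $N\subseteq T_{i+15}$. By Lemma~\ref{lem:nodes}(i), $B_{i+11}\subseteq C$.

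We claim that $a'\le b_k$ for some $k\in\{i+12,i+15\}$. If $a'\notin T_{i+12}$, then $a'\le b_{i+15}$ by (N3). Suppose that $a'\in T_{i+12}$ and $a'\not\le b_{i+12}$. By (N2), a hook of $p'$ lies in $B_{i+11}\subseteq C$. So the territory of $p'$ meets $C$, and $p'$ has the label $(C,L,i)$. This contradicts Lemma~\ref{lem:replace}(i).

By Lemma~\ref{lem:replace}(ii), $(a,b_k)$ is a good left pair of level $i$. In particular, $a\not\le b_k$, so $p\ne p'$. Since $b_k\in C$, this pair has the same label as $p$. Replacing the run and $p$ by $(a,b_k)$ gives a shorter monochromatic cycle, a contradiction.

\smallskip
\emph{The cycle cannot consist of outer pairs.}
Any two outer pairs whose territories meet have the same label. For each pair, of level $i$, take a nest of length $i$ ending in it, and choose a free corridor inside $T_{i-1}$.

If the corridors of a left pair and a right pair meet, then so do their territories. This is clear if one of the levels is at most $12$, and otherwise it follows from Lemma~\ref{lem:overlap} and~\eqref{eq:terr}. But these two pairs have different labels. So left and right corridors are disjoint, and Lemma~\ref{lem:cycle} applies.

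We obtain consecutive pairs $p,p^+$ on the same side, and an anchor $r$ of $p^+$ that has every anchor of $p$ among its own anchors. The level of $r$ is at least that of $p$, so the level of $p^+$ is greater than that of $p$. On the other hand, the second element of $p^+$ is a hook of $p$. So their territories meet, and they have the same label. This contradiction proves Lemma~\ref{lem:main}, and with it Theorem~\ref{thm:upper}.

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
As in~\cite{PD2}, we first replace the diagram by a polygonal one of polynomial size, using the algorithm of Di Battista and Tamassia~\cite{DT}. The unfolding, the polygons, their trapezoids, and the intervals in Lemma~\ref{lem:leaf} can be computed in polynomial time. Twists, free arms, hooks, and anchors are determined by reachability and by left-to-right comparisons. Levels are longest path lengths in an acyclic digraph on pairs of elements. There are polynomially many nodes, and $d_\sigma(C)$ is the largest level of a pair of side $\sigma$ whose twist contains $C$.

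Run the construction for $s=1,2,\dots$ until all $2s+240$ sets are reversible. This happens for some $s\le\se(P)$. Topological sorting then gives the linear extensions, and hence the coordinates.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:height}]
In a nest of length $m$, let $w_j$ be the first point of $B$ on $\rho_j$. Since $w_{j+1}\in V_j$, we have $w_j\le w_{j+1}$. Equality would give $a_{j+1}\le b_{j+1}$. So $a_1<w_1<\dots<w_{m-1}$, and all levels are at most $h$. By Lemma~\ref{lem:cycle}, the good pairs of a given side and level are reversible. Each instance therefore needs at most $24+2h$ sets, and the unfolding doubles this number.
\end{proof}

\section{The lower bound}\label{sec:lower}

We use the following version $K_N$ of Kelly's poset~\cite{K}. It has two chains $w_0<\dots<w_N$ and $z_N<\dots<z_0$, and elements $a_i,b_i$ for $1\le i\le N$ with
\[a_i<w_i,\qquad a_i<z_{i-1},\qquad w_{i-1}<b_i,\qquad z_i<b_i.\]
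Thus $a_i<b_j$ exactly when $i\ne j$, and $w_0\not\le z_0$. With $t=N+1-i$, place $w_i$ at $(0,-t)$, $z_i$ at $(0,t)$, $a_i$ at $(-t,-t-\frac12)$, and $b_i$ at $(t,t+\frac12)$. The triangles $a_iw_iz_{i-1}$ are nested, and so are the triangles $b_iz_iw_{i-1}$. So straight edges give a planar diagram, in which $w_0$ is lowest and $z_0$ is highest.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $N=n(n+1)$, and call $n,2n,\dots,n^2$ the \emph{cuts}. For each cut $m$, delete the edge $w_{m-1}w_m$ of $K_N$. In its place draw a thin copy of $K_n$, with its lowest element identified with $w_{m-1}$ and its highest element with $w_m$. We call this copy a \emph{gadget}, and its other elements its \emph{interior}. The resulting poset $P$ has a planar diagram. No walk passes through a gadget, so the cuts break $w_0,\dots,w_N$ into mutually incomparable chains, the \emph{segments}. Below, $a_i,b_i,w_i,z_i$ refer to $K_N$.

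\smallskip
\emph{The dimension.}
Take $d$ linear extensions that together reverse all incomparable pairs. An extension is \emph{closed} at a cut $m$ if it puts $w_m$ before $w_{m-1}$. An extension that reverses one of the $n$ pairs of the standard example in the gadget at $m$ is not closed at $m$. These pairs need distinct extensions, so at most $d-n$ extensions are closed at each cut.

Suppose that an extension reverses $(a_i,b_i)$ and $(a_j,b_j)$, with $i<j$. In this extension,
\[w_{j-1}<b_j<a_j<b_i<a_i<w_i,\]
so it is closed at a cut strictly between $i$ and $j$. Hence an extension closed at $c$ cuts reverses at most $c+1$ of the pairs $(a_i,b_i)$. Summing over all extensions gives $n(n+1)\le d+n(d-n)$. Thus $d\ge2n-\frac{n}{n+1}$, and so $d\ge2n$.

\smallskip
\emph{The standard example number.}
Let $p_1,\dots,p_k,q_1,\dots,q_k$ form a standard example, with $k\ge3$ and $p_i<q_j$ for $i\ne j$. The $p_i$ form an antichain of nonmaximal elements.

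First suppose that the interior of the gadget at some cut $m$ contains some $p_i$ and some $q_j$. By construction, no element of $D(w_{m-1})$ is below an element of $U(w_m)$. Suppose that $p_l$ and $p_{l'}$ lie outside the interior, with $l,l',j$ distinct. Both are below $q_j$, hence in $D(w_{m-1})$. If $q_l$ is outside the interior, then $p_i<q_l$ gives $q_l\ge w_m$, contrary to $p_{l'}<q_l$. If $q_l$ is inside, then $p_{l'}<q_l$ gives $w_{m-1}\le q_l$, and so $p_l\le q_l$. Both cases are impossible. So at least $k-2$ of the $p_l$ lie in the interior. An antichain of nonmaximal elements there has size at most $n+2$, whence $k\le n+4$.

Otherwise, replace each $p_l$ in the interior of a gadget by the highest element of that gadget, and each such $q_l$ by the lowest one. This preserves all relations between the $p$'s and the $q$'s, so we may assume that no interior is used. At most one $p_l$ lies on the chain $z_N<\dots<z_0$. At most one lies on a segment, because any two of the $p$'s have a common upper bound among the $q$'s.

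The other $p$'s are among $a_1,\dots,a_N$. Let $a_i$ be the one with least index, and let $w_i$ lie in the segment starting at $w_{tn}$. If $p_l=a_h$ with $h>i$, then $q_l$ is above $a_i$ but not above $a_h$. As $a_h<z_{i-1}$, this forces $q_l\ge w_i$. At most one $q_l$ lies on the segment of $w_i$. Every other such $q_l$ is some $b_j$ with $j\le(t+1)n$, and $a_h\not\le b_j$ gives $h\le j$. So, with at most one exception, all these indices lie between $tn$ and $(t+1)n$. Therefore $k\le2+1+(n+1)=n+4$.
\end{proof}

\end{document}
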